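\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\symm}{\mathfrak{S}}
\newcommand{\OP}{\mathcal{OP}}
\newcommand{\TTT}{\mathcal{T}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\SYT}{\mathrm{SYT}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\cc}{\mathrm{cc}}
\newcommand{\des}{\mathrm{des}}
\newcommand{\ctype}{\mathrm{ctype}}
\newcommand{\type}{\mathrm{type}}
\newcommand{\sign}{\mathrm{sign}}
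\newcommand{\wt}{\mathrm{wt}}
\newcommand{\col}{\mathrm{col}}
\newcommand{\sr}{\mathsf{r}}
\newcommand{\ac}{\mathsf{c}}

\begin{document}

\title{Harmonic higher Specht bases for generalized coinvariant algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\lambda$ be a partition of $k \leq n$ into $s$ nonnegative parts. Rhoades, Yu, and Zhao found a basis of the harmonic space $V_{n,\lambda}$ of Griffin's ring $R_{n,\lambda}$. We construct a harmonic basis which splits $V_{n,\lambda}$ into irreducible $\symm_n$-modules. For fixed $n$ and $s$, subsets of a single basis serve for all $\lambda$. Pairing against our harmonics proves the Chou--Hanada conjecture on higher Specht bases of $R_{n,\lambda}$ for all $n$ and $\lambda$, and in particular for every Garsia--Procesi module. Over the integers, we obtain bases which filter the cohomology of every $\Delta$-Springer variety by dual Specht modules.
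\end{abstract}

\maketitle

\section{Introduction}
\label{Introduction}

Griffin \cite{Griffin} attached a quotient of $\QQ[\xx_n] := \QQ[x_1, \dots, x_n]$ to each partition of size at most $n$. As in \cite{RYZ}, a partition $\lambda = (\lambda_1 \geq \cdots \geq \lambda_s)$ may end in zeros, and these count toward its number $s$ of parts. With $\lambda'$ the conjugate partition, put
\[
\tau_t(\lambda) := \lambda'_{t+1} + \lambda'_{t+2} + \cdots \qquad (t \geq 0).
\]
For $J \subseteq [n] := \{1, \dots, n\}$, write $e_d(J)$ for the elementary symmetric polynomial of degree $d$ in $\{x_j : j \in J\}$, and abbreviate $e_d := e_d([n])$.

\begin{defn}[Griffin \cite{Griffin}]
\label{ring}
Let $n, s \geq 1$ and let $\lambda$ be a partition of $k \leq n$ with $s$ parts. Set
\[
I_{n,\lambda} := \langle x_1^s, \dots, x_n^s \rangle + \langle e_d(J) : J \subseteq [n], \ d > |J| - \tau_{n-|J|}(\lambda) \rangle
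\]
and $R_{n,\lambda} := \QQ[\xx_n]/I_{n,\lambda}$.
\end{defn}

For instance, $I_{4,(2,1,0)}$ is generated by the cubes of the variables, the polynomials $e_2, e_3, e_4$, and the four squarefree cubic monomials. Each $R_{n,\lambda}$ is a graded module over the symmetric group $\symm_n$. Three special cases came earlier.
\begin{itemize}
\item For $\lambda = (1^n)$ we get the classical coinvariant ring.
\item For $k = n$ we get the Garsia--Procesi modules \cite{GP}, the cohomology rings of Springer fibers.
\item For $\lambda_1 \leq 1$ we get the Delta Conjecture rings of Haglund, Rhoades, and Shimozono \cite{HRS}.
\end{itemize}
In general, Griffin, Levinson, and Woo \cite{GLW} identified $R_{n,\lambda}$ with the cohomology of a {\em $\Delta$-Springer variety}.

For $f, g \in \QQ[\xx_n]$, let $f \odot g := f(\partial/\partial x_1, \dots, \partial/\partial x_n)\, g$, and let $\langle f, g \rangle$ be the constant term of $f \odot g$. This is an $\symm_n$-invariant inner product. The {\em harmonic space} $V_{n,\lambda} := I_{n,\lambda}^{\perp}$ is closed under differentiation and maps isomorphically onto $R_{n,\lambda}$. Rhoades, Yu, and Zhao \cite{RYZ}, extending work of Bergeron and Garsia \cite{BG}, proved that $V_{n,\lambda}$ is spanned by the derivatives of certain products of Vandermonde determinants, and they selected a basis from these derivatives. That basis does not in general respect a decomposition of $V_{n,\lambda}$ into irreducibles.

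A {\em higher Specht basis} of an $\symm_n$-module is a basis divided into blocks, each of which is the image of the standard basis of a Specht module under an embedding. The first example is the basis $\{F_T^S\}$ of the coinvariant ring due to Ariki, Terasoma, and Yamada \cite{ATY}, indexed by pairs of standard tableaux of equal shape. Chou and Hanada proposed the following extension. The notation is recalled in Sections~\ref{Background} and \ref{CH-section}.

\begin{conjecture}[{Chou--Hanada \cite[Conjecture E]{CH}}]
\label{CH-conjecture}
The polynomials $F_T^S \, e_1^{i_1} \cdots e_{n-k}^{i_{n-k}}$ descend to a higher Specht basis of $R_{n,\lambda}$, where $S, T$ are standard tableaux of the same shape with $n$ boxes and
\[
\ctype(S|_k) \trianglerighteq \lambda, \qquad \des(S) + i_1 + \cdots + i_{n-k} < s.
\]
\end{conjecture}

Gillespie and Rhoades \cite{GR} had constructed higher Specht bases for $\lambda_1 \leq 1$ and for $\lambda = (n-1, 0, \dots, 0)$. Chou and Hanada proved their conjecture when $s = 2$ and both parts are positive, and disproved an earlier conjecture from \cite{GR} for $k = n$. Most recently, Chou, Gillespie, and Hanada \cite{CGH} proved Conjecture~\ref{CH-conjecture} when $k = n$ and $\lambda$ is a hook or has at most three nonzero parts. Our results hold for all $n$ and $\lambda$.

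\begin{itemize}
\item We construct a higher Specht basis $\{H_{Z,T}\}$ of the space of polynomials with all exponents less than $s$. For every $\lambda$ with $s$ parts, an explicit subset of this one basis is a basis of $V_{n,\lambda}$ (Theorem~\ref{harmonic-basis}).
\item We prove Conjecture~\ref{CH-conjecture} (Theorem~\ref{CH-theorem}). We extend it to all intersections of ideals $I_{n,\lambda}$ with the same $n$ and $s$, and show that these ideals generate a distributive lattice (Corollary~\ref{lattice}).
\item We give bases for the integral forms of $V_{n,\lambda}$ and $R_{n,\lambda}$, and filter these by Specht modules and dual Specht modules respectively (Theorem~\ref{integral}). Conjecture~\ref{CH-conjecture} holds over a commutative ring exactly when $n!$ is a unit there (Corollary~\ref{any-ring}).
\end{itemize}

Several ingredients are borrowed. Our index set is that of Chou and Hanada. The idea of splitting a word into cocharge words, one for each column of $\lambda$, comes from the descent monomial bases of Carlsson--Chou \cite{CC}, Hanada \cite{Hanada}, and Chou--Hanada \cite{CH}. Pairing a cocharge monomial with its complement in a staircase goes back at least to \cite{ATY}. The new step is to split the {\em column} word of a tableau and to compare monomials by a weight which column permutations preserve. This rules out cancellation of the extreme term under a Young symmetrizer.

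{\bf Section~\ref{Background}} fixes notation and states the results we quote. {\bf Section~\ref{Packings}} develops the combinatorics of our index set. {\bf Section~\ref{Harmonic}} constructs the harmonic polynomials and proves the results above. {\bf Section~\ref{Conclusion}} discusses related work and poses a question.

\section{Background}
\label{Background}

\subsection{Words and tableaux}
We use English notation, write $\trianglelefteq$ for dominance order, and refer to \cite{Fulton} for Knuth equivalence and the RSK correspondence. Words have letters in $\{0, 1, 2, \dots\}$. The {\em standard order} on the positions of a word lists them by increasing letter, breaking ties from left to right.

A {\em filling} of shape $\rho \vdash n$ is a function $Y$ from the boxes of $\rho$ to $\{0,1,2,\dots\}$. We treat fillings as vectors, with dot product $Y \cdot Y'$ and entry sum $|Y|$. The {\em column word} of a semistandard tableau reads the columns from left to right, each from bottom to top. It is Knuth equivalent to the {\em row word}, which reads the rows from bottom to top, each from left to right.

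Let $\SYT(\rho)$ be the set of standard tableaux of shape $\rho$. For $S \in \SYT(\rho)$, let $S|_k$ be the subtableau on $1, \dots, k$. An entry $j$ is a {\em descent} if $j+1$ lies in a lower row, and $\des(S)$ is the number of descents. The {\em cocharge tableau} $\cc(S)$ replaces each entry $j$ by the number of descents smaller than $j$.

A filling $Z$ is semistandard with standardization $S$ exactly when, as we visit the boxes in the order given by $S$, it increases weakly at every step and strictly at descents. Let $\chi_r$ be the indicator of the boxes holding the $r$ largest entries of $S$. Then
\begin{equation}
\label{encode}
Z = \cc(S) + i_1 \chi_1 + \cdots + i_n \chi_n
\end{equation}
defines a bijection between semistandard tableaux $Z$ of shape $\rho$ and pairs consisting of $S \in \SYT(\rho)$ and $(i_1, \dots, i_n) \in \ZZ_{\geq 0}^n$.

A {\em numbering} of $\rho$ is a bijection $T$ from its boxes to $[n]$. Define monomials and divided monomials by the following products over boxes $\xi$:
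\[
\xx_T^Y := \prod_{\xi} x_{T(\xi)}^{Y(\xi)}, \qquad \xx_T^{(Y)} := \prod_{\xi} \frac{x_{T(\xi)}^{Y(\xi)}}{Y(\xi)!}.
\]
We set $\xx_T^{(Y)} := 0$ if $Y$ has a negative entry. Then $\xx_T^B \odot \xx_T^{(Y)} = \xx_T^{(Y-B)}$, so $\{\xx_T^Y\}$ and $\{\xx_T^{(Y)}\}$ are dual bases. A permutation $\pi$ of the boxes acts on fillings by $\pi Y := Y \circ \pi^{-1}$. This matches the action of $T \pi T^{-1} \in \symm_n$ on monomials.

\subsection{Specht modules}
For a numbering $T$ of $\rho$, let $\sr_T \in \ZZ[\symm_n]$ be the sum of its row group and $\ac_T$ the signed sum of its column group. Both act self-adjointly on $\QQ[\xx_n]$. The higher Specht polynomials of \cite{ATY} are
\[
F_T^S := \ac_T \sr_T \, \xx_T^{\cc(S)}.
\]
The Specht module $\Sp^{\rho}$ is spanned by the polytabloids $v_T$, which satisfy $\sigma v_T = v_{\sigma T}$. Their integer span $\Sp^{\rho}_{\ZZ}$ has basis $\{v_T : T \in \SYT(\rho)\}$. We need three classical facts \cite[Ch.~7]{Fulton}.
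\begin{enumerate}
\item[(S1)] We have $(\ac_T \sr_T)^2 = \eta_{\rho} \, \ac_T \sr_T$, where $\eta_{\rho}$ is the integer $n!/|\SYT(\rho)|$.
\item[(S2)] The standard tableaux with $n$ boxes have a total order such that, whenever $T' > T$, some two entries share a row of $T'$ and a column of $T$.
\item[(S3)] We have $\ac_T \Sp^{\rho} = \QQ v_T$. Moreover $\ac_T \Sp^{\nu} = 0$ unless $\nu \trianglelefteq \rho$, and $\ac_T \sr_T \Sp^{\nu} = 0$ unless $\nu = \rho$.
\end{enumerate}
By (S3), if $E$ is a direct sum of copies of $\Sp^{\rho}$, then each element of $\ac_T E$ is the image of $v_T$ under a homomorphism $\Sp^{\rho} \to E$.

\subsection{Ordered set partitions and Vandermondes}
Let $\OP_{n,\lambda}$ be the set of sequences $(B_1 \mid \cdots \mid B_s)$ of disjoint, possibly empty sets with union $[n]$ and $|B_i| \geq \lambda_i$. Let $R^{\ZZ}_{n,\lambda}$ be the quotient of $\ZZ[\xx_n]$ by the generators in Definition~\ref{ring}. These are the only results about Griffin's rings that we assume.

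\begin{theorem}
\label{quoted}
Let $\lambda$ be a partition of $k \leq n$ with $s$ parts.
\begin{enumerate}
\item {\em (Griffin \cite{Griffin})} We have $\dim R_{n,\lambda} = |\OP_{n,\lambda}|$.
\item {\em (Rhoades--Yu--Zhao \cite[\S 4]{RYZ})} If $C_1, \dots, C_{\lambda_1} \subseteq [n]$ are disjoint and $|C_j| = \lambda'_j$, then $V_{n,\lambda}$ contains
\begin{equation}
\label{vandermonde}
\prod_{j} \ \prod_{\substack{p, q \in C_j \\ p < q}} (x_p - x_q) \ \times \prod_{p \notin C_1 \cup \cdots \cup C_{\lambda_1}} x_p^{s-1}.
\end{equation}
\item {\em (Griffin--Levinson--Woo \cite[Thm.~1.1 and \S 2]{GLW})} The ring $R^{\ZZ}_{n,\lambda}$ is a free $\ZZ$-module. It is the integral cohomology ring of the $\Delta$-Springer variety.
\end{enumerate}
\end{theorem}

\section{Cocharge packings and $\OP_{n,\lambda}$}
\label{Packings}

\subsection{Packings of words}
A word is a {\em cocharge word} if, for each letter $c \geq 1$ occurring in it, some $c$ stands to the left of some $c-1$. The empty word qualifies.

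Given a word $a_1 \cdots a_m$, choose real numbers $0 < \theta_1 < \cdots < \theta_m < 1$ and call $a_i + \theta_i$ the {\em point} of position $i$. The standard order is the order of the points. Comparing the leftmost $c$ with the rightmost $c-1$ gives the following.

\begin{observation}
\label{cocharge}
For a nonempty word, these conditions are equivalent.
\begin{enumerate}
\item It is a cocharge word.
\item Read in standard order, its letters start at $0$, stay constant at each step to the right, and rise by $1$ at each step to the left.
\item Consecutive elements of the set consisting of $0$ and the points differ by less than $1$.
\end{enumerate}
\end{observation}

By (2), $\cc(S)$ is the only semistandard tableau with standardization $S$ whose column word, or equivalently row word, is a cocharge word.

\begin{defn}
A {\em $\lambda$-packing} of a word $a$ is a list of disjoint sets of positions $A_1, \dots, A_{\lambda_1}$, called {\em strands}, such that $A_j$ spells a cocharge word of length $\lambda'_j$. If one exists, we say that $a$ {\em admits} $\lambda$.
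\end{defn}

For example, $1001$ admits $(2,1,1)$, with strands spelling $101$ and $0$. It does not admit $(2,2)$.

Up to reversal, the words of length $n$ in $\{0, \dots, s-1\}$ admitting $\lambda$ are the exponents of the descent basis in \cite{CH}. Lemma~\ref{knuth}, Theorem~\ref{count}, and Proposition~\ref{dictionary} are known in that language \cite{CC, Hanada, CH}. We give direct proofs to keep the argument self-contained.

\begin{lemma}
\label{knuth}
Knuth equivalent words admit the same partitions.
\end{lemma}

\begin{proof}
An elementary Knuth move swaps two adjacent letters within a window of three. Let each letter keep its strand. The result is a packing, except possibly when the swapped letters belong to one strand and change from $c, c-1$ to $c-1, c$. Writing $1, 0$ for $c, c-1$, the move is then $100 \to 010$ or $110 \to 101$.

In both cases the new window still has a subword $10$, and its remaining letter equals the old unswapped letter. Assign this $10$ to the strand in question, and give the remaining letter the role of the unswapped letter. If the strand contains the whole window, it still spells a cocharge word. Otherwise every strand spells the same word as before.
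\end{proof}

If $u$ has no zeros, let $u^-$ be obtained by subtracting $1$ from each letter. Put $\bar\lambda := (\lambda_2, \dots, \lambda_s)$.

\begin{lemma}
\label{rotate}
Let $u$ be a word without zeros, and let $v$ be a word.
\begin{enumerate}
\item The word $u0v$ is a cocharge word if and only if $vu^-$ is. The two words induce the same standard order on the positions coming from $u$ and $v$.
\item If $v$ has no zeros, then $u 0^m v$ admits $\lambda$ if and only if $m \geq \lambda_1$ and $0^{m - \lambda_1} v u^-$ admits $\bar\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
The displayed zero has the smallest point of $u0v$. Subtracting this point from all the others gives a system of points for $vu^-$, so (1) follows from Observation~\ref{cocharge}(3).

Each of the $\lambda_1$ strands of a $\lambda$-packing contains a zero, and the columns of $\bar\lambda$ have lengths $\lambda'_j - 1$ for $j \leq \lambda_1$. Applying (1) to each strand proves both directions of (2).
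\end{proof}

\subsection{The type of a word}
For partitions with $s$ parts, of any sizes, write $\lambda \preceq \mu$ if $\tau_t(\lambda) \leq \tau_t(\mu)$ for all $t \geq 0$. On partitions of equal size this is dominance order. For sizes at most $n$, comparing generators in Definition~\ref{ring} shows that
\begin{equation}
\label{nested}
\lambda \preceq \mu \quad \Longrightarrow \quad V_{n,\mu} \subseteq V_{n,\lambda}.
\end{equation}
The next result will let one basis serve for all $\lambda$.

\begin{proposition}
\label{type}
Fix $s$. For each word $a$ there is a partition $\type(a)$ with $s$ parts such that $a$ admits a partition $\lambda$ with $s$ parts if and only if $\lambda \preceq \type(a)$.
\end{proposition}

\begin{proof}
We first find integers $\phi_t(a) \geq 0$ such that, for $\lambda$ with any number of parts,
\begin{equation}
\label{phi}
a \text{ admits } \lambda \iff \tau_t(\lambda) \leq \phi_t(a) \text{ for all } t \geq 0.
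\end{equation}
We induct on the length of $a$. If $a$ has no zero, take $\phi_t(a) = 0$. Otherwise, by Lemma~\ref{knuth}, we may assume that $a$ is the row word of a tableau. Then $a = u 0^m v$, where $m \geq 1$ and $u, v$ have no zeros. Let $b := vu^-$, a shorter word.

By Lemma~\ref{rotate}(1) with $u$ empty, initial zeros have no effect on being a cocharge word. We claim that $0^j b$ admits $\mu$ if and only if $\tau_t(\mu) \leq \phi_t(b) + j$ for all $t$. Indeed, a $\mu$-packing of $0^j b$ restricts to a $\nu$-packing of $b$, where $\nu \subseteq \mu$ has at most $j$ fewer boxes, and this gives the inequalities. Conversely, assume the inequalities, and form $\nu$ by deleting $\min(j, |\mu|)$ boxes from $\mu$, rightmost columns first. Then $\tau_t(\nu) = \max(\tau_t(\mu) - j, 0) \leq \phi_t(b)$. So $b$ has a $\nu$-packing, which the initial zeros extend to a $\mu$-packing.

Now $\tau_t(\bar\lambda) = \tau_t(\lambda) - (\lambda_1 - t)$ for $t < \lambda_1$, and $\tau_t(\lambda) = 0$ exactly when $t \geq \lambda_1$. By the claim and Lemma~\ref{rotate}(2), the word $a$ admits $\lambda$ if and only if $\lambda_1 \leq m$ and $\tau_t(\lambda) \leq \phi_t(b) + m - t$ for $t < \lambda_1$. Hence \eqref{phi} holds with
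\[
\phi_t(a) := \begin{cases} \phi_t(b) + m - t & t < m, \\ 0 & t \geq m. \end{cases}
\]

The sequences $(\tau_t(\lambda))_{t \geq 0}$ coming from partitions with $s$ parts are precisely the convex, eventually zero integer sequences with $\tau_0 - \tau_1 \leq s$. This class is closed under pointwise maxima. The partitions with $s$ parts admitted by $a$ form a finite set containing $(0^s)$. By \eqref{phi}, the pointwise maximum of their sequences defines the required $\type(a)$.
\end{proof}

For example, the recursion gives $\phi(1001) = (4,1,0,\dots)$. Thus $\type(1001)$ is $(2,1,1)$ when $s = 3$ and $(2,1)$ when $s = 2$.

\subsection{The family of tableaux $\TTT_{n,\lambda}$}
Packings and types of a semistandard tableau are those of its column word. We regard the strands as sets of boxes.

\begin{defn}
Let $\TTT_{n,\lambda}$ be the set of semistandard tableaux with $n$ boxes and entries in $\{0, \dots, s-1\}$ which admit $\lambda$.
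\end{defn}

We count these tableaux with Demazure operators, in the spirit of the treatments of catabolism in \cite{SW, BMP}.

\begin{theorem}
\label{count}
We have $\sum_{Z \in \TTT_{n,\lambda}} |\SYT(\sh(Z))| = |\OP_{n,\lambda}|$.
\end{theorem}

\begin{proof}
Consider tuples $(w_n, \dots, w_1)$ of weakly increasing words in $\{0, \dots, s-1\}$, of arbitrary lengths, whose concatenation $w_n \cdots w_1$ admits $\lambda$. Let $\Phi_{\lambda}$ be their generating function, where the exponent of $y_i$ is the length of $w_i$. We prove that
\begin{equation}
\label{product}
\Phi_{\lambda} = \prod_{i=1}^s \ \sum_{m \geq \lambda_i} h_m(y_1, \dots, y_n),
\end{equation}
where $h_m$ is the complete homogeneous symmetric polynomial. By RSK and Lemma~\ref{knuth}, the theorem follows on taking the coefficient of $y_1 \cdots y_n$.

We induct on $s$. For $s = 0$ both sides are $1$. For $s \geq 1$, let $\Phi^{(j)}$ count only the tuples in which $w_i$ has no zeros for all $i > j$, so that $\Phi^{(n)} = \Phi_{\lambda}$.

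Strands for $\bar\lambda$ have length at most $s-1$, so they never use the letter $s-1$. By Lemma~\ref{rotate}(2), the tuples counted by $\Phi^{(1)}$ are therefore those with $w_1 = 0^{\lambda_1} w \, (s-1)^t$, where $t \geq 0$ and $(w, w_n^-, \dots, w_2^-)$ is counted by $\Phi_{\bar\lambda}$. Since $\Phi_{\bar\lambda}$ is symmetric by induction,
\[
\Phi^{(1)} = \Phi_{\bar\lambda} \sum_{m \geq \lambda_1} y_1^m.
\]
Let $D_j f := (y_j f - y_{j+1} f')/(y_j - y_{j+1})$, where $f'$ is $f$ with $y_j$ and $y_{j+1}$ exchanged. This operator fixes $1$, is linear over series symmetric in $y_j, y_{j+1}$, and sends $h_m(y_1, \dots, y_j)$ to $h_m(y_1, \dots, y_{j+1})$. So \eqref{product} reduces to the following.

{\bf Claim:} {\em We have $\Phi^{(j+1)} = D_j \Phi^{(j)}$ for $1 \leq j < n$.}

Group the tuples counted by $\Phi^{(j+1)}$ according to the words $w_i$ with $i \neq j, j+1$ and the insertion tableau $P$ of $w_{j+1} w_j$. Let $P$ have shape $(p,q)$. By RSK and Lemma~\ref{knuth}, the class has exactly one member for each length $t$ of $w_{j+1}$ with $q \leq t \leq p$. Up to a monomial in the other variables, its generating function is the Schur polynomial
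\[
s_{(p,q)}(y_j, y_{j+1}) = D_j \big(y_j^p y_{j+1}^q\big) = D_j \big( s_{(p,q)}(y_j, y_{j+1}) \big).
\]
It suffices to show that $\Phi^{(j)}$ counts either the member with $t = q$ alone or the whole class.

For $t = q$, the word $w_{j+1}$ is the second row of $P$, which has no zeros. Suppose that $w_{j+1}$ has no zeros in some member with $t > q$. There $w_j$ has length less than $p$, so a weakly increasing subword of $w_{j+1} w_j$ of the maximum length $p$ starts in $w_{j+1}$ and has no zeros. Deleting zeros preserves Knuth equivalence, so every member has a zero-free weakly increasing subword of length $p$ in $w_{j+1} w_j$. If $w_{j+1}$ began with $0$ in some member, that subword would extend to length $p+1$, which is impossible. So $\Phi^{(j)}$ counts the whole class.
\end{proof}

\section{The harmonic space $V_{n,\lambda}$}
\label{Harmonic}

Fix $n$ and $s$. In this section $Z$ and $Z'$ are semistandard tableaux with $n$ boxes and entries less than $s$. In a pair $(Z,T)$, the numbering $T$ has the same shape as $Z$.

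\subsection{Semistandard tableaux and their polynomials}
Let $\col$ be the filling which assigns to each box its column index. Define the {\em weight} of a filling by
\[
\wt(Y) := (Y \cdot Y, \ \col \cdot Y),
\]
and compare weights lexicographically. Permuting entries within columns does not change the weight.

We use the rearrangement inequality in this form. Among rearrangements of a vector $q$, the product $p \cdot q$ is largest exactly when no two coordinates are ordered in strictly opposite ways by $p$ and $q$. If $p$ has distinct entries, just one rearrangement of $q$ does this. Replacing $p$ by $-p$ gives the statement for the smallest product.

\begin{defn}
Let $Z$ correspond to $S$ and $(i_1, \dots, i_n)$ under \eqref{encode}. Set
\[
F_{Z,T} := F_T^S \, e_1^{i_1} \cdots e_n^{i_n}, \qquad M_{Z,T} := \Big( \sum_{Y} \xx_T^Y \Big) \, e_1^{i_1} \cdots e_n^{i_n},
\]
where $Y$ runs over the distinct fillings obtained from $\cc(S)$ by permuting entries within rows.
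\end{defn}

Thus $F_{Z,T} = m_Z \, \ac_T M_{Z,T}$, where $m_Z$ is the order of the stabilizer of $\cc(S)$ in the row group. In particular $m_Z$ divides $n!$.

\begin{lemma}
\label{top}
The polynomial $M_{Z,T} - \xx_T^Z$ is a combination of monomials $\xx_T^Y$ with $\wt(Y) < \wt(Z)$.
\end{lemma}

\begin{proof}
Write \eqref{encode} as $Z = Z_0 + Z_1 + \cdots + Z_d$, where $Z_0 = \cc(S)$ and each other summand is some $\chi_r$. The terms of $M_{Z,T}$ are indexed by tuples $(Y_0, \dots, Y_d)$ in which $Y_0$ is a rearrangement of $Z_0$ within rows and $Y_t$ is any rearrangement of $Z_t$ for $t \geq 1$. The exponent of the term is $Y = Y_0 + \cdots + Y_d$.

All the $Z_t$ weakly increase along $S$. Consequently $Z_t = g_t \circ Z$ for weakly increasing functions $g_t$, and $Y_t \cdot Y_{t'} \leq Z_t \cdot Z_{t'}$ for all $t, t'$. Summing gives $Y \cdot Y \leq Z \cdot Z$.

Suppose equality holds. Then no two of the $Y_t$ order a pair of boxes oppositely, so listing the boxes by increasing $Y$ sorts every $Y_t$. Hence a single permutation of the boxes carries each $Z_t$ to $Y_t$. It follows that $Y$ is a rearrangement of $Z$ and that $Y_t = g_t \circ Y$. In particular $Y$ determines the tuple, so $\xx_T^Z$ has coefficient $1$.

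Let $Y^{\uparrow}$ be obtained by sorting each row of $Y$ into weakly increasing order. Then $g_0 \circ Y^{\uparrow}$ is $Y_0$ with its rows sorted, which is $Z_0 = g_0 \circ Z$. So $Y^{\uparrow}$ arises from $Z$ by permuting entries within the level sets of $Z_0$. Each level set is a horizontal strip on which $Z$ weakly increases from left to right. The rearrangement inequality, applied to rows and then to these strips, gives
\[
\col \cdot Y \leq \col \cdot Y^{\uparrow} \leq \col \cdot Z,
\]
with equality throughout only if $Y = Y^{\uparrow} = Z$.
\end{proof}

We next build a harmonic polynomial in which $Z$ has the {\em smallest} weight. For each $Z$, fix any $\type(Z)$-packing. Define a filling $W$ by numbering the boxes of each strand $0, 1, 2, \dots$ in standard order, and placing $s-1$ in the boxes outside the strands. Put $B := W - Z$.

Follow a strand in standard order. By Observation~\ref{cocharge}(2), the filling $B$ starts at $0$, rises by $1$ at each step to the right in the column word, and stays constant at each step to the left. Call the level sets of $B$ within a strand {\em runs}. We record the consequences.

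\begin{observation}
\label{runs}
The entries of $B$ are nonnegative. On each strand, $B$ weakly increases as $W$ increases. On each run, $Z$ has distinct values and $\col$ weakly decreases as $Z$ increases.
\end{observation}

The last assertion is the reason for using the column word. Let $G$ be the group of box permutations which preserve each strand and fix all other boxes. Let $G_0 \subseteq G$ be the subgroup preserving each run and each column.

\begin{defn}
With this notation, set
\begin{equation}
\label{delta}
\delta_{Z,T} := \xx_T^B \odot \sum_{\pi \in G} \sign(\pi) \, \xx_T^{(\pi W)} = \sum_{\pi \in G} \sign(\pi) \, \xx_T^{(\pi W - B)}
\end{equation}
and
\[
N_{Z,T} := \frac{1}{|G_0|} \, \ac_T \, \delta_{Z,T}, \qquad H_{Z,T} := \ac_T \sr_T \, N_{Z,T}.
\]
\end{defn}

These polynomials are homogeneous of degree $|Z|$. Applying $\sigma \in \symm_n$ to any of them replaces $T$ by $\sigma T$.

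As an example, take $s = 3$ and
\[
Z = \begin{matrix} 0 & 0 & 1 \\ 1 \end{matrix} \qquad\qquad T = \begin{matrix} 1 & 3 & 4 \\ 2 \end{matrix}
\]
The column word is $1001$, of type $(2,1,1)$. Choose the strands numbered $\{1,2,4\}$ and $\{3\}$ by $T$. Then $\xx_T^W = x_2 x_4^2$, $\xx_T^B = x_4$, and $|G_0| = 2$. We find
\begin{align*}
M_{Z,T} &= x_2 (x_1 + x_3 + x_4), \\
N_{Z,T} &= (x_2 - x_1) x_4 + \tfrac12 x_1^2 - \tfrac12 x_2^2, \\
H_{Z,T} &= 4 (x_2 - x_1)(x_3 + x_4 - x_1 - x_2).
\end{align*}

\begin{lemma}
\label{is-harmonic}
If $Z \in \TTT_{n,\lambda}$, then $\delta_{Z,T}$, $N_{Z,T}$, and $H_{Z,T}$ lie in $V_{n,\lambda}$.
\end{lemma}

\begin{proof}
The first sum in \eqref{delta} is a scalar multiple of \eqref{vandermonde} for the partition $\type(Z)$, where the $C_j$ are the images of the strands under $T$. It lies in $V_{n,\type(Z)}$, which is contained in $V_{n,\lambda}$ by Proposition~\ref{type} and \eqref{nested}. The space $V_{n,\lambda}$ is stable under differentiation and under $\symm_n$.
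\end{proof}

\begin{lemma}
\label{bottom}
The polynomial $N_{Z,T} - \ac_T \, \xx_T^{(Z)}$ is an integer combination of divided monomials $\xx_T^{(Y)}$ with $\wt(Y) > \wt(Z)$.
\end{lemma}

\begin{proof}
Let $\pi \in G$ and $Y = \pi W - B$. Since $Z = W - B$, we have
\[
Y \cdot Y - Z \cdot Z = 2 \, (W \cdot B - W \cdot \pi^{-1} B).
\]
On each strand $W$ has distinct values. By Observation~\ref{runs}, the right side is nonnegative, and it vanishes only if $\pi B = B$. In that case $\pi$ preserves the runs and $Y = \pi Z$. By Observation~\ref{runs} again,
\[
\col \cdot Y = (\pi^{-1} \col) \cdot Z \geq \col \cdot Z,
\]
with equality only if $\pi$ also preserves the columns. Therefore
\[
\delta_{Z,T} = \sum_{\pi \in G_0} \sign(\pi) \, \xx_T^{(\pi Z)} + (\text{terms of weight greater than } \wt(Z)).
\]
The operator $|G_0|^{-1} \ac_T$ preserves weights and sends the displayed sum to $\ac_T \, \xx_T^{(Z)}$.

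Finally, $G_0$ fixes $B$, so $\delta_{Z,T}$ is alternating under $G_0$. Hence $N_{Z,T}$ is a signed sum of translates of $\delta_{Z,T}$, one for each coset of $G_0$ in the column group. This proves integrality.
\end{proof}

\subsection{A higher Specht basis for $V_{n,\lambda}$}
The remaining results all follow from one triangularity statement.

\begin{proposition}
\label{pairing}
Let $\mathcal{Z}$ be any set of semistandard tableaux with $n$ boxes and entries less than $s$. Consider the three square matrices
\[
\big( \langle M_{Z',T'}, N_{Z,T} \rangle \big), \qquad \big( \langle M_{Z',T'}, H_{Z,T} \rangle \big), \qquad \big( \langle F_{Z',T'}, \sr_T N_{Z,T} \rangle \big),
\]
indexed by the pairs with $Z, Z' \in \mathcal{Z}$ and $T, T'$ standard. They have integer entries. The first has determinant $1$, and the determinants of the other two divide a power of $n!$.
\end{proposition}

\begin{proof}
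Integrality follows from Lemma~\ref{bottom}. Divide the matrices into blocks according to $T'$ and $T$.

If $T' > T$, then (S2) supplies a transposition which fixes $M_{Z',T'}$ and negates $N_{Z,T}$ and $H_{Z,T}$. So this block vanishes in the first two matrices. If $T > T'$, it supplies a transposition which fixes $\sr_T N_{Z,T}$ and negates $F_{Z',T'}$. So this block vanishes in the third. All three matrices are thus block triangular, and we need only examine the blocks with $T' = T$. Let $\rho$ be the shape of $T$.

Suppose $\wt(Z') \leq \wt(Z)$. Lemmas~\ref{top} and \ref{bottom} give
\[
\langle M_{Z',T}, N_{Z,T} \rangle = \langle \xx_T^{Z'}, \ac_T \, \xx_T^{(Z)} \rangle = \begin{cases} 1 & Z' = Z, \\ 0 & Z' \neq Z, \end{cases}
\]
because the columns of $Z$ and $Z'$ strictly increase. Ordered by weight, the diagonal blocks of the first matrix are unitriangular.

Write $M_{Z',T} = \sr_T f$ and $N_{Z,T} = \ac_T g$ with $f, g \in \QQ[\xx_n]$. By self-adjointness and (S1),
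\[
\langle M_{Z',T}, H_{Z,T} \rangle = \langle (\ac_T \sr_T)^2 f, g \rangle = \eta_{\rho} \, \langle M_{Z',T}, N_{Z,T} \rangle.
\]
Similarly,
\[
\langle F_{Z',T}, \sr_T N_{Z,T} \rangle = m_{Z'} \langle M_{Z',T}, H_{Z,T} \rangle = m_{Z'} \, \eta_{\rho} \, \langle M_{Z',T}, N_{Z,T} \rangle.
\]
Both $\eta_{\rho}$ and $m_{Z'}$ divide $n!$, which completes the proof.
\end{proof}

The polynomials $H_{Z,T}$ were defined without reference to $\lambda$. In the next theorem, the case $\lambda = (0^s)$ says that together they form a basis of the polynomials with all exponents less than $s$.

\begin{theorem}
\label{harmonic-basis}
For every partition $\lambda$ of $k \leq n$ with $s$ parts, the set
\[
\{ H_{Z,T} : Z \in \TTT_{n,\lambda}, \ T \in \SYT(\sh(Z)) \}
\]
is a basis of $V_{n,\lambda}$. For each $Z \in \TTT_{n,\lambda}$, the assignment $v_T \mapsto H_{Z,T}$ embeds the Specht module $\Sp^{\sh(Z)}$ in the degree $|Z|$ part of $V_{n,\lambda}$.
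\end{theorem}

\begin{proof}
These polynomials lie in $V_{n,\lambda}$ by Lemma~\ref{is-harmonic}. They are linearly independent because the second matrix of Proposition~\ref{pairing} is nonsingular. Their number is $\dim V_{n,\lambda}$ by Theorems~\ref{count} and \ref{quoted}(1).

Fix $(Z,T)$ of shape $\rho$. Since $H_{Z,T}$ is in the image of $\ac_T \sr_T$, fact (S3) gives a homomorphism from $\Sp^{\rho}$ sending $v_T$ to $H_{Z,T}$. It sends $v_{\sigma T}$ to $H_{Z, \sigma T}$ for every $\sigma$, and it is injective by the first paragraph.
\end{proof}

In particular, the graded Frobenius image of $R_{n,\lambda}$ is $\sum_{Z \in \TTT_{n,\lambda}} q^{|Z|} s_{\sh(Z)}$. In view of Proposition~\ref{dictionary} below, this recovers \cite[Theorem B]{CH}.

\subsection{A conjecture of Chou and Hanada}
\label{CH-section}
We recall catabolism \cite{SW, Blasiak1}. Let $S$ be a standard tableau with $k$ boxes and let $\lambda \vdash k$. Suppose the first row of $S$ begins $1, 2, \dots, \lambda_1$. Delete these entries from the row word, move the rest of the first row to the front, and let $\bar S$ be the standardized insertion tableau of the result. Then $S$ is {\em $\lambda$-catabolizable} if its first row begins in this way and $\bar S$ is $\bar\lambda$-catabolizable. The empty tableau starts the recursion. The {\em catabolizability type} $\ctype(S)$ is the largest $\lambda$ in dominance order for which $S$ is $\lambda$-catabolizable.

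\begin{proposition}
\label{dictionary}
Under \eqref{encode}, the set $\TTT_{n,\lambda}$ corresponds to the pairs $S$, $(i_1, \dots, i_n)$ satisfying
\[
\ctype(S|_k) \trianglerighteq \lambda, \qquad i_r = 0 \text{ for } r > n-k, \qquad \des(S) + i_1 + \cdots + i_n < s.
\]
\end{proposition}

\begin{proof}
The largest entry of $Z$ is $\des(S) + i_1 + \cdots + i_n$, which accounts for the last condition.

Suppose $Z$ admits $\lambda$, and choose a $\lambda$-packing whose points have the smallest possible sum. If an unused point were smaller than the largest point of some strand, we could add the former to that strand and then delete the latter. Both steps preserve condition (3) of Observation~\ref{cocharge}, and the sum would decrease. So the packing uses the first $k$ boxes in standard order. Their subtableau is a union of strands, so its column word is a cocharge word and it equals $\cc(S|_k)$. It follows that $Z$ admits $\lambda$ if and only if $i_r = 0$ for $r > n-k$ and $\cc(S|_k)$ admits $\lambda$.

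Now let $S$ be any standard tableau with $k \geq 1$ boxes. Write the row word of $\cc(S)$ as $u 0^m v$, with no zeros in $u$ or $v$. The first row of $S$ begins $1, \dots, \lambda_1$ exactly when $m \geq \lambda_1$. In that case Lemma~\ref{rotate}(1) shows that $0^{m-\lambda_1} v u^-$ is a cocharge word with the same standardization as the word defining $\bar S$. Being a cocharge word is a Knuth invariant, by Lemma~\ref{knuth} for a one-column partition. So the insertion tableau of $0^{m-\lambda_1} v u^-$ is $\cc(\bar S)$.

By Lemma~\ref{rotate}(2) and induction, $\cc(S)$ admits $\lambda$ if and only if $S$ is $\lambda$-catabolizable. By \eqref{phi}, such $\lambda \vdash k$ form a lower set in dominance order. They are therefore the partitions with $\lambda \trianglelefteq \ctype(S)$.
\end{proof}

\begin{theorem}
\label{CH-theorem}
For every partition $\lambda$ of $k \leq n$ with $s$ parts, the set
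\[
\{ F_{Z,T} : Z \in \TTT_{n,\lambda}, \ T \in \SYT(\sh(Z)) \}
\]
descends to a higher Specht basis of $R_{n,\lambda}$. That is, Conjecture~\ref{CH-conjecture} is true.
\end{theorem}

\begin{proof}
By Proposition~\ref{dictionary}, this is the set in the conjecture. For $Z \in \TTT_{n,\lambda}$, the polynomials $\sr_T N_{Z,T}$ are orthogonal to $I_{n,\lambda}$ by Lemma~\ref{is-harmonic}. The third matrix of Proposition~\ref{pairing} is nonsingular, so no nontrivial combination of our $F_{Z,T}$ lies in $I_{n,\lambda}$. Their number is $\dim R_{n,\lambda}$. As in Theorem~\ref{harmonic-basis}, fact (S3) shows that $v_T \mapsto F_{Z,T}$ is a homomorphism for each $Z$.
\end{proof}

\begin{corollary}
\label{lattice}
Let $\lambda$ and $\mu$ range over partitions with $s$ parts and size at most $n$.
\begin{enumerate}
\item The ideals $I_{n,\lambda}$ generate a distributive lattice under sum and intersection.
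\item Let $I = \bigcap_{\lambda \in \Lambda} I_{n,\lambda}$ for a nonempty set $\Lambda$. As $Z$ runs over $\bigcup_{\lambda \in \Lambda} \TTT_{n,\lambda}$ and $T$ over $\SYT(\sh(Z))$, the $H_{Z,T}$ form a basis of $I^{\perp}$ and the $F_{Z,T}$ descend to a basis of $\QQ[\xx_n]/I$.
\item The graded Frobenius image of $V_{n,\lambda} / \sum_{\mu \succ \lambda} V_{n,\mu}$ is $\sum_{\type(Z) = \lambda} q^{|Z|} s_{\sh(Z)}$.
\end{enumerate}
\end{corollary}

\begin{proof}
All the spaces $V_{n,\lambda}$ are spanned by subsets of one basis, so their sums and intersections correspond to unions and intersections of subsets. Orthogonal complements exchange sums and intersections of graded subspaces. This gives (1) and the first half of (2), and with Proposition~\ref{type} it gives (3). For the second half of (2), repeat the proof of Theorem~\ref{CH-theorem} with $\mathcal{Z} = \bigcup_{\lambda \in \Lambda} \TTT_{n,\lambda}$.
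\end{proof}

\subsection{Integral bases and Specht filtrations}
By Theorem~\ref{quoted}(3), the ring $R^{\ZZ}_{n,\lambda}$ is a lattice in $R_{n,\lambda}$. Its dual lattice $V^{\ZZ}_{n,\lambda}$ consists of the elements of $V_{n,\lambda}$ which are integer combinations of divided monomials. Over $\ZZ$ a filtration takes the place of the direct sum decomposition, as it does for Murphy's basis of the group algebra \cite{Murphy}.

\begin{theorem}
\label{integral}
Let $Z$ run over $\TTT_{n,\lambda}$ and $T$ over $\SYT(\sh(Z))$.
\begin{enumerate}
\item The $M_{Z,T}$ descend to a $\ZZ$-basis of $R^{\ZZ}_{n,\lambda}$, and the $N_{Z,T}$ form a $\ZZ$-basis of $V^{\ZZ}_{n,\lambda}$.
\item The module $V^{\ZZ}_{n,\lambda}$ has a filtration by graded $\ZZ[\symm_n]$-submodules with one factor $\Sp^{\sh(Z)}_{\ZZ}$ in degree $|Z|$ for each $Z$. The module $R^{\ZZ}_{n,\lambda}$ has a filtration by the duals of these factors.
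\end{enumerate}
\end{theorem}

\begin{proof}
Expand the $M_{Z,T}$ and the $N_{Z,T}$ in a pair of dual bases of the two lattices. This writes the first matrix of Proposition~\ref{pairing} as a product of two square integer matrices. Its determinant is $1$, so both are invertible over $\ZZ$. This proves (1).

Order shapes lexicographically. Let $V_{\leq \rho}$ be the sum of the isotypic components of $V_{n,\lambda}$ of types at most $\rho$. Let $L_{\leq \rho}$ be the integer span of the basis elements $N_{Z,T}$ with $\sh(Z) \leq \rho$. Define $V_{<\rho}$ and $L_{<\rho}$ likewise.

Since $N_{Z,T}$ is in the image of $\ac_T$, fact (S3) gives $L_{\leq \rho} \subseteq V_{\leq \rho}$. By Theorem~\ref{harmonic-basis}, the rank of $L_{\leq \rho}$ equals $\dim V_{\leq \rho}$. As $L_{\leq \rho}$ is spanned by part of a $\ZZ$-basis, we conclude that
\[
L_{\leq \rho} = V^{\ZZ}_{n,\lambda} \cap V_{\leq \rho},
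\]
and likewise for $L_{<\rho}$. These are therefore graded submodules, and $L_{\leq \rho}/L_{<\rho}$ embeds in the $\Sp^{\rho}$-isotypic module $V_{\leq \rho}/V_{<\rho}$.

By (S3), for each $Z$ of shape $\rho$ the rule $v_T \mapsto N_{Z,T}$ defines a homomorphism $\Sp^{\rho}_{\ZZ} \to L_{\leq \rho}/L_{<\rho}$. The direct sum of these maps carries a basis to a basis, so it is an isomorphism. Refining the chain $(L_{\leq \rho})$ gives the filtration of $V^{\ZZ}_{n,\lambda}$. Its factors are free over $\ZZ$, so taking annihilators gives the filtration of $R^{\ZZ}_{n,\lambda}$.
\end{proof}

Since the factors are free, Theorem~\ref{integral} survives any change of coefficient ring. For the polynomials $F_{Z,T}$ we can say exactly which rings are allowed.

\begin{corollary}
\label{any-ring}
Let $K$ be a commutative ring. The polynomials of Conjecture~\ref{CH-conjecture} descend to a $K$-basis of $K \otimes R^{\ZZ}_{n,\lambda}$ if and only if $n!$ is a unit in $K$.
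\end{corollary}

\begin{proof}
Factor the third matrix of Proposition~\ref{pairing} as in the proof of Theorem~\ref{integral}(1). This shows that the matrix expressing the $F_{Z,T}$ in a $\ZZ$-basis of $R^{\ZZ}_{n,\lambda}$ has determinant dividing a power of $n!$, which proves sufficiency. Conversely, the degree zero part of $K \otimes R^{\ZZ}_{n,\lambda}$ is $K$, and the only $F_{Z,T}$ of degree zero is the constant $n!$.
\end{proof}

\section{Conclusion}
\label{Conclusion}

We have decomposed every $V_{n,\lambda}$ and $R_{n,\lambda}$ into explicit irreducibles. For $k = n$, Blasiak \cite{Blasiak2} realized analogues of the Garsia--Procesi modules as cellular quotients, using the canonical basis of the affine Hecke algebra. His basis is also compatible with all $\lambda \vdash n$ at once, and gives a filtration by cells indexed by catabolizable tableaux. It is the closest precedent we know for Corollary~\ref{lattice}(1),(3) and Theorem~\ref{integral}(2). The Specht filtrations of Reiner and Shimozono \cite{RS} for column-convex diagrams are related in spirit.

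The Garsia--Haiman modules are spanned by the derivatives of a determinant in two sets of variables, and Gillespie \cite{Gillespie} found higher Specht bases for them in the case of hooks. The quadratic part of our weight still makes sense when each exponent is a point of $\ZZ^2$. However, Lemmas~\ref{top} and \ref{bottom} rely on the exponents being totally ordered.

\begin{question}
Is there a version of cocharge packings for exponents in $\ZZ^2$ which makes Proposition~\ref{pairing} hold for the Garsia--Haiman modules?
\end{question}

\begin{thebibliography}{99}

\bibitem{ATY} S. Ariki, T. Terasoma, and H.-F. Yamada. Higher Specht polynomials. {\em Hiroshima Math. J.} {\bf 27} (1997), 177--188.

\bibitem{BG} N. Bergeron and A. Garsia. On certain spaces of harmonic polynomials. {\em Contemp. Math.} {\bf 138} (1992), 51--86.

\bibitem{Blasiak1} J. Blasiak. An insertion algorithm for catabolizability. arXiv:0908.1967.

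\bibitem{Blasiak2} J. Blasiak. Cyclage, catabolism, and the affine Hecke algebra. {\em Adv. Math.} {\bf 228} (2011). arXiv:1001.1569.

\bibitem{BMP} J. Blasiak, J. Morse, and A. Pun. Demazure crystals and the Schur positivity of Catalan functions. arXiv:2007.04952.

\bibitem{CC} E. Carlsson and R. Chou. A descent basis for the Garsia--Procesi module. {\em Adv. Math.} (2024). arXiv:2403.16278.

\bibitem{CGH} R. Chou, M. Gillespie, and M. Hanada. Nonvanishing higher Specht polynomials and a construction for three row and hook shape Garsia--Procesi modules. arXiv:2609.12255.

\bibitem{CH} R. Chou and M. Hanada. Representation theoretic bases for the $\Delta$-Springer module. arXiv:2509.24252.

\bibitem{Fulton} W. Fulton. {\em Young Tableaux}. Cambridge University Press, 1997.

\bibitem{GP} A. M. Garsia and C. Procesi. On certain graded $S_n$-modules and the $q$-Kostka polynomials. {\em Adv. Math.} {\bf 94} (1992), 82--138.

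\bibitem{Gillespie} M. Gillespie. Higher Specht polynomials under the diagonal action. arXiv:2402.05221.

\bibitem{GR} M. Gillespie and B. Rhoades. Higher Specht bases for generalizations of the coinvariant ring. {\em Ann. Comb.} {\bf 25} (2021). arXiv:2005.02110.

\bibitem{Griffin} S. Griffin. Ordered set partitions, Garsia--Procesi modules, and rank varieties. {\em Trans. Amer. Math. Soc.} {\bf 374} (2021), 2609--2660.

\bibitem{GLW} S. Griffin, J. Levinson, and A. Woo. Springer fibers and the Delta Conjecture at $t=0$. {\em Adv. Math.} {\bf 439} (2024). arXiv:2109.00639.

\bibitem{HRS} J. Haglund, B. Rhoades, and M. Shimozono. Ordered set partitions, generalized coinvariant algebras, and the Delta Conjecture. {\em Adv. Math.} {\bf 329} (2018), 851--915.

\bibitem{Hanada} M. Hanada. A charge monomial basis of the Garsia--Procesi ring. arXiv:2410.15514.

\bibitem{Murphy} G. E. Murphy. The representations of Hecke algebras of type $A_n$. {\em J. Algebra} {\bf 173} (1995), 97--121.

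\bibitem{RS} V. Reiner and M. Shimozono. Specht series for column-convex diagrams. {\em J. Algebra} {\bf 174} (1995), 489--522.

\bibitem{RYZ} B. Rhoades, T. Yu, and Z. Zhao. Harmonic bases for generalized coinvariant algebras. {\em Electron. J. Combin.} {\bf 27} (2020). arXiv:2004.00767.

\bibitem{SW} M. Shimozono and J. Weyman. Graded characters of modules supported in the closure of a nilpotent conjugacy class. {\em European J. Combin.} {\bf 21} (2000), 257--288.

\end{thebibliography}

\end{document}
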